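\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\GL}{\on{GL}}
\newcommand{\HH}{\on{HH}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Ext}{\on{Ext}}

\title{Higher obstructions to lifting Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$. We determine the negligible cohomology of $\GL_n(k)$, for $n$ large, in every degree and for all polynomial coefficients: it is zero over every field of characteristic different from $p$. The same holds for symplectic and split orthogonal groups when $p$ is odd. More generally, over any coefficient ring in which $p$ is nilpotent, a polynomial characteristic class which vanishes on all Galois representations vanishes on all representations of all groups. The existence of Galois representations modulo $p$ with no lift modulo $p^2$ is the case of one class of degree two.
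\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lifting and negligible cohomology}
Let $G$ be a group, let $M$ be a $G$-module, and let $F$ be a field. Serre \cite[\S 26]{GMS} calls a class $\alpha\in H^d(G,M)$ \emph{negligible over $F$} if $\rho^*(\alpha)=0$ for all fields $K\supset F$ and all continuous homomorphisms $\rho\colon\Gamma_K\to G$, where $\Gamma_K$ is the absolute Galois group of $K$. We write $H^d(G,M)_{\on{neg},F}$ for the subgroup of such classes. A non-zero negligible class is a law which all absolute Galois groups obey, but which fails for general groups.

Khare and Serre asked whether linear algebra supplies such a law: does every Galois representation over $\F_p$ lift to $\Z/p^2\Z$? Equivalently, is the class of the extension $\GL_n(\Z/p^2\Z)$ in $H^2(\GL_n(\F_p),M_n(\F_p))$ negligible? It is so for $n\leq2$ by Khare \cite{Kh}, and for $p=2$ and $n\leq4$ by De Clercq and Florence \cite{DCF}. Merkurjev and Scavia \cite{MS1,MS2} showed that these are the only cases, and they solved the corresponding problem for every coefficient field of characteristic $p$.

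The lifting obstruction is only one of many classes attached to a representation by linear algebra. For instance, $H^{2j}(\GL_n(\F_p),M_n(\F_p))$ has order $p$ for every $j$, once $n$ is large. Symmetric, exterior and divided powers and Frobenius twists give many more classes \cite{FLS,FFSS}. The general form of the question of Khare and Serre is whether \emph{any} of these classes gives a law for absolute Galois groups in all dimensions. We prove that none does.

\subsection{Characteristic classes}\label{intro-classes}
Let $R$ be a ring, not necessarily commutative, and let $\cP(R)$ be the category of finitely generated free right $R$-modules. A \emph{bifunctor over $R$} is a functor $B$ from $\cP(R)^{\on{op}}\times\cP(R)$ to abelian groups. It has \emph{degree $\leq e$} if, in each variable, its effect on morphisms is a polynomial map of degree $\leq e$; see (\ref{deviation}). It is \emph{polynomial} if this holds for some $e$. We fix a prime $p$, and we say that $B$ is \emph{of finite type} if it is a functor to finite abelian $p$-groups, or to finite-dimensional vector spaces over a field of characteristic $p$. Over such a field, typical examples are $\Hom(U,V)$, $\Hom(\Lambda^aU,S^bV)$ and $S^a(\Hom(U,V))$.

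Let $\HH^d(R,B)$ be the Hochschild cohomology of the category $\cP(R)$ with coefficients in $B$, also known as Mac Lane cohomology or bifunctor cohomology. An element $c\in\HH^d(R,B)$ assigns to every representation $V$ of a group $G$ over $R$ a \emph{characteristic class}
\[c(V)\in H^d(G,B(V,V));\]
see Section \ref{sec-classes}. Over a finite field, these classes account for all the cohomology of large general linear groups with polynomial coefficients.

\begin{thm}[Betley, Suslin; see {\cite{Be}, \cite[Appendix]{FFSS}, \cite[\S7]{FF}}]\label{betley-suslin}
Let $k$ be a finite field, let $B$ be a polynomial bifunctor over $k$ with values in finite-dimensional $k$-vector spaces, and let $d\geq0$. For all sufficiently large $n$, the map $c\mapsto c(k^n)$ is an isomorphism
\[\HH^d(k,B)\xrightarrow{\sim}H^d(\GL_n(k),B(k^n,k^n)).\]
\end{thm}

\subsection{The main theorems}

\begin{thm}\label{mainthm}
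Let $k$ be a finite field of characteristic $p$, and let $d\geq0$.
\begin{enumerate}
\item Let $B$ be a polynomial bifunctor over $k$ with values in finite-dimensional $k$-vector spaces. There exists $n_0$ such that, for all $n\geq n_0$ and all fields $F$ of characteristic different from $p$,
\[H^d(\GL_n(k),B(k^n,k^n))_{\on{neg},F}=0.\]
\item Suppose that $p$ is odd, let $G_n$ be $\on{Sp}_{2n}(k)$ or $\on{O}_{n,n}(k)$, and let $P$ be a polynomial endofunctor of the category of finite-dimensional $k$-vector spaces. There exists $n_0$ such that, for all $n\geq n_0$ and all fields $F$ of characteristic different from $p$,
\[H^d(G_n,P(k^{2n}))_{\on{neg},F}=0.\]
\end{enumerate}
\end{thm}

We deduce Theorem \ref{mainthm} from the next result. It holds over every coefficient ring in which $p$ is nilpotent, and it shows that any one function field in sufficiently many variables detects all classes of a given degree.

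\begin{thm}\label{detection}
Let $R$ be a ring in which $p$ is nilpotent, let $B$ be a bifunctor over $R$ of finite type and of degree $\leq e$, and let $c\in\HH^d(R,B)$. Set
\[m\coloneqq4(d+1)(e+1).\]
Let $F$ be a field of characteristic different from $p$, and let $K/F$ be a finitely generated extension of transcendence degree $\geq m$. The following are equivalent.
\begin{enumerate}
\item We have $c(V)=0$ for every continuous representation $V$ of $\Gamma_K$ over $R$.
\item We have $c(V)=0$ for every representation $V$ of $\Z^m$ over $R$ whose image is a finite $p$-group.
\item We have $c(V)=0$ for every representation $V$ of every group over $R$.
\end{enumerate}
\end{thm}

Section \ref{sec-applications} contains three applications. None of the higher lifting obstructions in $H^{2j}(K,\End(V))$ vanishes identically. Galois representations lift in all dimensions along a square-zero extension of finite rings of $p$-power order only if the corresponding extensions of general linear groups split. Finally, all corestrictions of multiples of Chern classes vanish in the cohomology of $\GL_n(k)$ with polynomial coefficients, for $n$ large.

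\subsection{Relation to earlier work}
The proofs in \cite{MS1,MS2} rest on a description of generators for the negligible classes of degree two. To our knowledge there is no such description in higher degrees. The computations available there mostly concern trivial coefficients, or degrees so large that every class is negligible; see \cite[\S26]{GMS} and \cite{GM}. Our method needs neither generators of the negligible subgroup nor a computation of the ambient cohomology group.

Two recent papers go further for the obstruction to lifting modulo $p^2$. Scavia \cite{Sc} treats global fields. De Clercq \cite{DC} constructs three commuting matrices over a finite field which have no commuting lifts modulo $p^2$; this is the closest precedent for the implication (2)$\Rightarrow$(3) of Theorem \ref{detection}.

Our bounds are not sharp. The integer $n_0$ given by the proof is very large, whereas \cite{MS2} finds the exact range of dimensions for the lifting obstruction. Likewise, for a non-trivial class of degree $d$ and an algebraically closed field $F$, we only show that the transcendence degree needed in Theorem \ref{detection} lies between $d$ and $4(d+1)(e+1)$.

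\subsection{Sketch of proof of the main theorems}
The group $\Gamma_K$ contains $\Z_p^m$, and so the heart of the matter is the implication (2)$\Rightarrow$(3). Suppose that $c$ is non-zero on some representation. Then it is non-zero on a local system $V$ on a finite union $X$ of unit cubes in $\R^{2d+1}$.

In Section \ref{sec-cubes} we form the direct sum of the stalks of $V$ over all cubes of $X$. Passing from a face to an adjacent cube, in each of the $4d+2$ possible ways, defines commuting endomorphisms $x_i$ of square zero. An explicit map from their Koszul complex to the cochain complex of $X$ shows that $c$ is non-zero on this tuple. The module is a cubical variant of the squarefree modules of Stanley--Reisner theory; see \cite{Ya}.

In Section \ref{sec-auto} we replace the $x_i$ by automorphisms. One cannot simply take $1+x_i$, because neither $B$ nor a cocycle representing $c$ need be additive. Instead, after an extension of scalars, polynomial interpolation expresses the action of $x_i$ on $B$ as an integral combination of the actions of commuting automorphisms $x_i+\mu$. The interpolation error acts trivially on $B$, but this alone does not control $c$. The key point is that the error is a \emph{product of two} operators which act trivially on $B$, and that such a product does not affect characteristic classes (Lemma \ref{square}). The factorization comes from a cross-effect idempotent, a device which also underlies the cancellation theorems of Scorichenko; see \cite{Dj}.

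\subsection*{Notation}
A representation over $R$ is an action on an object of $\cP(R)$. Representations of profinite groups are continuous for the discrete topology, and so have finite image. A local system over $R$ has its stalks in $\cP(R)$.

Let $B$ be a bifunctor over $R$. For $b\in B(U,V)$ and linear maps $f\colon V\to V'$ and $g\colon U'\to U$, we write $fbg\coloneqq B(g,f)(b)\in B(U',V')$. We let $\Z[\Hom(U,V)]$ be the free abelian group on the symbols $[f]$, for $f\in\Hom(U,V)$; note that $[f+g]\neq[f]+[g]$. Composition and the two actions on $B$ extend bilinearly to these formal combinations. A formal combination $z$ \emph{kills $B$} if $zb=0$ and $bz=0$ whenever these are defined. By definition, $B$ has degree $\leq e$ if it is killed by all combinations
\begin{equation}\label{deviation}
\sum_{S\subset\{0,\dots,e\}}(-1)^{|S|}\Big[f+\sum_{j\in S}f_j\Big],\qquad f,f_0,\dots,f_e\in\Hom(U,V).
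\end{equation}

\section{Preliminaries}

\subsection{Characteristic classes}\label{sec-classes}
Let $\HH^0(R,B)$ be the group of families $(c_U)$, with $c_U\in B(U,U)$ for $U$ in $\cP(R)$, such that $fc_U=c_Vf$ for all $f\colon U\to V$. This is a left exact functor on the abelian category of all bifunctors over $R$, which has enough injectives. The groups $\HH^d(R,B)$ are its right derived functors. Equivalently, $\HH^d(R,B)=\Ext^d(\Z[\Hom],B)$.

\begin{lemma}\label{universal}
Let $T^*$ be a cohomological $\delta$-functor on the category of all bifunctors over $R$. Every natural map $\HH^0(R,-)\to T^0$ extends uniquely to a morphism of $\delta$-functors $\HH^*(R,-)\to T^*$. A morphism $T^*\to T'^*$ which is compatible with such maps in degree $0$ is compatible with their extensions in all degrees.
\end{lemma}

\begin{proof}
Derived functors form a universal $\delta$-functor. The second assertion follows from uniqueness.
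\end{proof}

An exact functor from bifunctors to cochain complexes gives a $\delta$-functor, and a natural chain map gives a morphism of $\delta$-functors. We apply Lemma \ref{universal} in three situations. Let $c\in\HH^d(R,B)$.

(i) If $V$ is a representation of an abstract or profinite group $G$, then $G$ acts on $B(V,V)$ by $b\mapsto gbg^{-1}$. In degree $0$ the element $c_V$ is invariant. This defines $c(V)\in H^d(G,B(V,V))$ in all degrees.

(ii) In the same way, a local system $V$ on a cell complex $X$ has a class $c(V)\in H^d(X,B(V,V))$.

(iii) Let $z=(z_1,\dots,z_r)$ be pairwise commuting elements of $\Z[\End(U)]$. Let $C(z;B)$ be the Koszul complex of the commuting operators $b\mapsto z_ib-bz_i$ on $B(U,U)$. A cochain of degree $j$ is a family $(b_I)$ in $B(U,U)$, indexed by the subsets $I\subset\{1,\dots,r\}$ of cardinality $j$. For $I=\{i_1<\dots<i_{j+1}\}$, we have
\[(\delta b)_I=\sum_l(-1)^{l-1}\big(z_{i_l}b_{I\setminus\{i_l\}}-b_{I\setminus\{i_l\}}z_{i_l}\big).\]
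In degree $0$ the element $c_U$ is a cocycle. This defines $c(z)\in H^d(C(z;B))$. For a tuple $x=(x_1,\dots,x_r)$ of commuting endomorphisms, we set $[x]\coloneqq([x_1],\dots,[x_r])$.

By Lemma \ref{universal}, the classes in (i) and (ii) are compatible with pullback, and they agree when $X$ is a classifying space of $G$.

\begin{lemma}\label{basic}
Let $c\in\HH^d(R,B)$.
\begin{enumerate}
\item Let $W$ be a direct summand of a representation $U$. If $c(U)=0$, then $c(W)=0$. The same holds for the classes $c([x])$ of modules with $r$ commuting endomorphisms.
\item Let $U$ be a representation of an abelian group $G$, and let $z_1,\dots,z_r$ lie in the image of $\Z[G]\to\Z[\End(U)]$. If $c(U)=0$, then $c(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\iota\colon W\to U$ and $\pi\colon U\to W$ be the inclusion and the projection. The map $b\mapsto\pi b\iota$ is natural in $B$ and compatible with the operators. In degree $0$ it sends $c_U$ to $c_W$. We conclude by Lemma \ref{universal}.

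(2) Choose preimages $\tilde z_i\in\Z[G]$ of the $z_i$. On the category of $\Z[G]$-bimodules $M$, that is, of $G\times G$-modules, consider two $\delta$-functors: the cohomology of the diagonal subgroup $G$, and the Koszul cohomology of the operators $b\mapsto\tilde z_ib-b\tilde z_i$. The first is universal, because injective $G\times G$-modules remain injective over a subgroup. In degree $0$, it is contained in the second. We obtain a morphism from the first $\delta$-functor to the second. By Lemma \ref{universal}, for $M=B(U,U)$ it sends $c(U)$ to $c(z)$.
\end{proof}

\subsection{Abelian subgroups of absolute Galois groups}
The use of induced representations in the next lemma is familiar from the study of the lifting obstruction; see \cite[\S2]{Sc}.

\begin{lemma}\label{induction}
Let $\Gamma$ be a profinite group with a closed subgroup isomorphic to $\Z_p^m$, and let $c\in\HH^d(R,B)$. Suppose that $c(V)\neq0$ for a representation $V$ of $\Z^m$ whose image is a finite $p$-group. Then $c(V')\neq0$ for some representation $V'$ of $\Gamma$.
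\end{lemma}

\begin{proof}
Let $Z\cong\Z_p^m$ be the given subgroup. The action on $V$ extends continuously to $Z$. The resulting class is non-zero, since its pullback to $\Z^m$ is non-zero. Choose an open normal subgroup $N\subset\Gamma$ such that $N\cap Z$ acts trivially on $V$. Then $V$ extends to the open subgroup $ZN$. Let $V'\coloneqq\on{Ind}_{ZN}^\Gamma(V)$. As $V$ is a direct summand of $V'|_Z$, Lemma \ref{basic}(1) shows that $c(V')$ has non-zero restriction to $Z$.
\end{proof}

\begin{lemma}\label{inertia}
Let $F$ be a field of characteristic different from $p$, with algebraic closure $\overline F$.
\begin{enumerate}
\item If $L=\overline F(\!(t_1)\!)\cdots(\!(t_m)\!)$, there is a split surjection $\Gamma_L\to\Z_p^m$.
\item If $K/F$ is finitely generated of transcendence degree $\geq m$, then $\Gamma_K$ has a closed subgroup isomorphic to $\Z_p^m$.
\end{enumerate}
\end{lemma}

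\begin{proof}
Consider a valuation with value group isomorphic to $\Z^m$ and with residue characteristic different from $p$. Its inertia group is an extension of $\Z_p^m$ by a group of order prime to $p$, and a $p$-Sylow subgroup splits this extension. In (1), the group $\Gamma_L$ is such an inertia group. In (2), the field $K$ is finite over a field $F'(t_1,\dots,t_m)$ with $F'\supset F$. Any extension to $K$ of the lexicographic valuation in the $t_i$ has the required properties.
\end{proof}

\section{From local systems to commuting endomorphisms}\label{sec-cubes}

A \emph{cube} in $\R^N$ is a product of $N$ sets, each of the form $\{a\}$ or $[a,a+1]$ with $a\in\Z$. For a cube $\sigma$, let $D(\sigma)\subset\{1,\dots,N\}$ be the set of indices of the factors which are intervals. For $i\in D(\sigma)$ and $\epsilon=\pm1$, let $\partial_i^\epsilon\sigma$ be the face on which the $i$-th coordinate is maximal (if $\epsilon=1$) or minimal (if $\epsilon=-1$). A cube $\sigma$ is determined by $i$, $\epsilon$ and $\partial_i^\epsilon\sigma$.

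\begin{prop}\label{cubes}
Let $X\subset\R^N$ be a finite union of cubes, and let $V$ be a local system over $R$ on $X$. There exist an object $W$ of $\cP(R)$ and a tuple $x$ of $2N$ commuting endomorphisms of $W$, each of square zero, with the following property. For every bifunctor $B$ over $R$ and every $c\in\HH^d(R,B)$, if $c([x])=0$, then $c(V)=0$.
\end{prop}

\begin{proof}
For a cube $\sigma\subset X$, let $V_\sigma$ be the module of sections of $V$ over $\sigma$. If $\tau$ is a face of $\sigma$, the restriction $V_\sigma\to V_\tau$ is an isomorphism; let $j_{\sigma\tau}\colon V_\tau\to V_\sigma$ be its inverse. Set
\[W\coloneqq\bigoplus_{\sigma\subset X}V_\sigma,\]
with inclusions $\iota_\sigma$ and projections $\pi_\sigma$. For $1\leq i\leq N$ and $\epsilon=\pm1$, define $x_{i,\epsilon}\in\End(W)$ by
\begin{equation}\label{x-left}
\pi_\sigma x_{i,\epsilon}=
\begin{cases}
j_{\sigma\tau}\pi_\tau,\text{ where }\tau=\partial_i^\epsilon\sigma,&\text{if }i\in D(\sigma),\\
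0&\text{otherwise.}
\end{cases}
\end{equation}
The map $\pi_\sigma x_{i,\epsilon}x_{i',\epsilon'}$ is zero unless $i$ and $i'$ are distinct elements of $D(\sigma)$. In that case it is equal to $j_{\sigma\tau}\pi_\tau$, where $\tau=\partial_{i'}^{\epsilon'}\partial_i^\epsilon\sigma=\partial_i^\epsilon\partial_{i'}^{\epsilon'}\sigma$. Thus the $x_{i,\epsilon}$ commute and have square zero. Since $\sigma$ is determined by $i$, $\epsilon$ and $\partial_i^\epsilon\sigma$, we also have
\begin{equation}\label{x-right}
x_{i,\epsilon}\iota_\tau=\iota_\sigma j_{\sigma\tau}\qquad\text{if }\sigma\subset X\text{ and }\tau=\partial_i^\epsilon\sigma.
\end{equation}
We order the pairs $(i,\epsilon)$ lexicographically.

Let $C(X;B)$ be the cellular cochain complex of $X$ with coefficients in $B(V,V)$. A cochain $a$ of degree $q$ assigns an element $a(\sigma)\in B(V_\sigma,V_\sigma)$ to each cube of dimension $q$. If $a$ has degree $q-1$ and $D(\sigma)=\{i_1<\dots<i_q\}$, then
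\[(\delta a)(\sigma)=\sum_{l=1}^q\sum_{\epsilon=\pm1}(-1)^{l-1}\epsilon\, j_{\sigma\tau}\,a(\tau)\,j_{\sigma\tau}^{-1},\qquad\text{where }\tau=\partial_{i_l}^\epsilon\sigma.\]

We construct a chain map $\lambda\colon C([x];B)\to C(X;B)$, natural in $B$. For $\sigma$ as above and $\epsilon=(\epsilon_1,\dots,\epsilon_q)\in\{\pm1\}^q$, set
\[I(\epsilon)\coloneqq\{(i_1,\epsilon_1),\dots,(i_q,\epsilon_q)\},\qquad v(\epsilon)\coloneqq\partial_{i_1}^{\epsilon_1}\cdots\partial_{i_q}^{\epsilon_q}\sigma,\]
so that $v(\epsilon)$ is a vertex of $\sigma$. For a face $\tau$ of $\sigma$, let $\iota_\tau^\sigma\coloneqq\iota_\tau j_{\sigma\tau}^{-1}\colon V_\sigma\to W$. Define
\[(\lambda b)(\sigma)\coloneqq\sum_{\epsilon\in\{\pm1\}^q}\epsilon_1\cdots\epsilon_q\;\pi_\sigma\,b_{I(\epsilon)}\,\iota^\sigma_{v(\epsilon)}.\]
Now let $b$ have degree $q-1$, and write $I_l(\epsilon)\coloneqq I(\epsilon)\setminus\{(i_l,\epsilon_l)\}$. Then
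\begin{align*}
(\lambda\delta b)(\sigma)={}&\sum_{l,\epsilon}(-1)^{l-1}\epsilon_1\cdots\epsilon_q\;(\pi_\sigma x_{i_l,\epsilon_l})\,b_{I_l(\epsilon)}\,\iota^\sigma_{v(\epsilon)}\\
&-\sum_{l,\epsilon}(-1)^{l-1}\epsilon_1\cdots\epsilon_q\;\pi_\sigma\,b_{I_l(\epsilon)}\,(x_{i_l,\epsilon_l}\iota^\sigma_{v(\epsilon)}).
\end{align*}
Consider the second sum. By (\ref{x-right}), we have $x_{i_l,\epsilon_l}\iota^\sigma_{v(\epsilon)}=\iota^\sigma_\gamma$, where $\gamma$ is the edge of $\sigma$ through $v(\epsilon)$ in the direction $i_l$. Neither $\gamma$ nor $I_l(\epsilon)$ depends on $\epsilon_l$. Hence the terms with $\epsilon_l=1$ and $\epsilon_l=-1$ cancel, and the second sum is zero.

In the first sum, fix $l$ and $\epsilon_l$, and let $\tau\coloneqq\partial_{i_l}^{\epsilon_l}\sigma$. By (\ref{x-left}) we have $\pi_\sigma x_{i_l,\epsilon_l}=j_{\sigma\tau}\pi_\tau$, and moreover $\iota^\sigma_{v(\epsilon)}=\iota^\tau_{v(\epsilon)}j_{\sigma\tau}^{-1}$. Summing over the remaining signs gives $(-1)^{l-1}\epsilon_l\,j_{\sigma\tau}(\lambda b)(\tau)j_{\sigma\tau}^{-1}$. Therefore $\lambda\delta=\delta\lambda$. We have only used equalities between composites of linear maps, and so no additivity of $B$ is needed.

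For $c\in\HH^0(R,B)$ and a vertex $v$, we have $(\lambda c_W)(v)=\pi_vc_W\iota_v=c_{V_v}$. By Lemma \ref{universal}, the map $\lambda$ sends $c([x])$ to $c(V)$ in every degree.
\end{proof}

\section{From endomorphisms to automorphisms}\label{sec-auto}

\subsection{Perturbing a Koszul complex}

\begin{lemma}\label{square}
Let $z=(z_1,\dots,z_r)$ be pairwise commuting elements of $\Z[\End(U)]$, and fix an index $i$. Suppose given an object $U'$ of $\cP(R)$, pairwise commuting elements $z'_j\in\Z[\End(U')]$ for $j\neq i$, and elements
\[u\in\Z[\Hom(U',U)],\qquad v\in\Z[\Hom(U,U')]\]
such that $z_ju=uz'_j$ and $z'_jv=vz_j$ for all $j\neq i$. Let $w$ be the commuting tuple obtained from $z$ by replacing $z_i$ with $z_i+uv$. If $u$ and $v$ both kill $B$, then $C(z;B)=C(w;B)$, and $c(z)=c(w)$ for all $c\in\HH^d(R,B)$.
\end{lemma}

\begin{proof}
After reordering, we may assume that $i=1$. For a chain map $\varphi\colon C\to D$, let $\on{Fib}(\varphi)$ be the complex with terms $C^q\oplus D^{q-1}$ and differential $(b,h)\mapsto(\delta b,\varphi b-\delta h)$.

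For the moment, let $B$ be an arbitrary bifunctor. For $U_1,U_2\in\{U,U'\}$, let $E(U_1,U_2)$ be the Koszul complex on $B(U_1,U_2)$ of the commutators with $z_2,\dots,z_r$, where $z'_j$ is used in place of $z_j$ on $U'$. By our assumptions, left and right multiplication by $z_1$, $u$ and $v$ are chain maps between these complexes. The complexes $C(z;B)$ and $C(w;B)$ are obtained by applying $\on{Fib}$ to the endomorphisms $b\mapsto z_1b-bz_1$ and $b\mapsto w_1b-bw_1$ of $E(U,U)$, respectively. Define $L(B)\coloneqq\on{Fib}(\varphi)$, where
\begin{align*}
\varphi\colon E(U,U)\oplus E(U',U')&\longrightarrow E(U,U)\oplus E(U',U)\oplus E(U,U'),\\
(b,b')&\longmapsto(z_1b-bz_1,\;ub'-bu,\;vb-b'v).
\end{align*}
In view of the identity
\[w_1b-bw_1=(z_1b-bz_1)+(ub'-bu)v+u(vb-b'v),\]
we have two chain maps, both natural in $B$:
\begin{align*}
\alpha\colon L(B)&\to C(z;B),&(b,b';h,h',h'')&\mapsto(b;h),\\
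\beta\colon L(B)&\to C(w;B),&(b,b';h,h',h'')&\mapsto(b;h+h'v+uh'').
\end{align*}
The functor $L$ is exact. For $c\in\HH^0(R,B)$, the pair $(c_U,c_{U'})$ is a $0$-cocycle of $L(B)$, and both $\alpha$ and $\beta$ send it to $c_U$. By Lemma \ref{universal}, every $c\in\HH^d(R,B)$ gives a class $\tilde c\in H^d(L(B))$ such that $\alpha(\tilde c)=c(z)$ and $\beta(\tilde c)=c(w)$.

Now suppose that $u$ and $v$ kill $B$. Then the two Koszul complexes coincide. Moreover $h'v=0$ and $uh''=0$, so that $\alpha=\beta$.
\end{proof}

\subsection{Interpolation by automorphisms}

\begin{prop}\label{automorphisms}
Let $R$ be a ring in which $p$ is nilpotent, let $x=(x_1,\dots,x_r)$ be commuting endomorphisms of square zero of an object $W$ of $\cP(R)$, and let $e\geq0$. Set $m\coloneqq(r+2)(e+1)$. There exists a representation $U$ of $\Z^m$ over $R$, whose image is a finite $p$-group, with the following property. For every bifunctor $B$ of finite type and of degree $\leq e$, and every $c\in\HH^d(R,B)$, if $c(U)=0$, then $c([x])=0$.
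\end{prop}

\begin{proof}
Choose a monic polynomial $f\in\Z[T]$ of degree $e+1$ which is irreducible modulo $p$. Set $A\coloneqq\Z[T]/(f)$ and $U\coloneqq A\otimes_\Z W$. The commutative ring $A[x_1,\dots,x_r]$ acts $R$-linearly on $U$. For $S\subset\{0,\dots,e\}$, let $\mu_S\coloneqq\sum_{j\in S}T^j\in A$, and define commuting elements
\[y_i\coloneqq-\sum_{S\neq\emptyset}(-1)^{|S|}[x_i+\mu_S]\in\Z[\End(U)],\qquad1\leq i\leq r.\]
Let $B$ and $c$ be as in the statement. We proceed in three steps.

(i) \emph{We have $c(y)=c([x])$, where the $x_i$ are viewed as endomorphisms of $U$.} Let $U'\coloneqq U\oplus U^{e+1}$, with the diagonal action of $A[x_1,\dots,x_r]$, and number the last $e+1$ summands from $0$ to $e$. Let $\nabla\colon U'\to U$ be the sum map, and let
\[\Delta_i\coloneqq(x_i,1,T,\dots,T^e)\colon U\to U'.\]
Let $\varepsilon_S\in\End(U')$ be the projector which keeps the first summand and the summands numbered by $S$. Then $\nabla\varepsilon_S\Delta_i=x_i+\mu_S$. Set
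\[\theta\coloneqq\sum_S(-1)^{|S|}[\varepsilon_S]=(-1)^{e+1}\prod_{j=0}^e\big([1]-[\varepsilon_{\{0,\dots,e\}\setminus\{j\}}]\big).\]
The first expression is of the form (\ref{deviation}), and so $\theta$ kills $B$. The second is, up to sign, a product of commuting idempotents, and so $\theta^2=(-1)^{e+1}\theta$. Therefore
\[y_i-[x_i]=-[\nabla]\theta[\Delta_i]=uv_i,\qquad u\coloneqq(-1)^e[\nabla]\theta,\quad v_i\coloneqq\theta[\Delta_i],\]
and both $u$ and $v_i$ kill $B$. The maps $\nabla$, $\Delta_i$ and $\varepsilon_S$ are $A[x_1,\dots,x_r]$-linear. Thus $u$ and $v_i$ commute with all $[x_j]$ and all $y_j$, where these are defined on $U'$ by the same formulas as on $U$. By Lemma \ref{square}, we may replace $[x_i]$ by $y_i$, for $i=1,\dots,r$ in turn, without changing the characteristic class.

(ii) \emph{Construction of the action.} Choose $s\geq1$ such that $p^sR=0$. The action of $A$ on $U$ factors through $\overline A\coloneqq A/p^sA$, a finite local ring with maximal ideal $p\overline A$. For $S\neq\emptyset$, the element $\mu_S$ is non-zero modulo $p$, hence a unit of $\overline A$. Since $x_i^2=0$, we have a homomorphism
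\[\overline A^\times\times\overline A^{\,r}\to\on{Aut}_R(U),\qquad(\mu,a_1,\dots,a_r)\mapsto\mu\prod_i(1+a_ix_i).\]
Its image $H$ is a finite abelian group. It contains $x_i+\mu_S=\mu_S(1+\mu_S^{-1}x_i)$ for all $i$ and all $S\neq\emptyset$. Write $H=H_p\times H'$, where $H_p$ is a $p$-group and $|H'|$ is prime to $p$.

The additive group $\overline A$ is generated by $e+1$ elements. The $p$-Sylow subgroup $1+p\overline A$ of $\overline A^\times$ is generated by the $2(e+1)$ elements $1+pT^j$ and $1+p^2T^j$, because $(1+p^la)^p\equiv1+p^{l+1}a\pmod{p^{l+2}}$ for $l\geq2$. Thus there is a surjection $\Z^m\to H_p$, which makes $U$ into a representation of $\Z^m$.

(iii) \emph{Conclusion.} Suppose that $c(U)=0$ on $\Z^m$. Choose a surjection $\Z^{m'}\to H'$, and let $G\coloneqq\Z^m\times\Z^{m'}$ act on $U$ through $H$. The subgroup $G_0\coloneqq\Z^m\times|H'|\Z^{m'}$ acts through its projection to $\Z^m$. Hence the class $c(U)\in H^d(G,B(U,U))$ vanishes on $G_0$. As $[G:G_0]$ is prime to $p$ and $B(U,U)$ is killed by a power of $p$, this class is zero. The $y_i$ lie in the image of $\Z[G]$, and so $c(y)=0$ by Lemma \ref{basic}(2). By (i), we have $c([x])=0$ on $U$. Finally, $U\cong W^{e+1}$ compatibly with the $x_i$, and so $c([x])=0$ on $W$ by Lemma \ref{basic}(1).
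\end{proof}

\section{Proof of Theorem \ref{detection}}

\begin{proof}[Proof of Theorem \ref{detection}]
A continuous representation of $\Gamma_K$ factors through a finite group, and so (3) implies (1). By Lemmas \ref{induction} and \ref{inertia}(2), (1) implies (2). It remains to show that if (3) fails, then so does (2).

Let $V$ be a representation of a group $G$ such that $c(V)\neq0$, and set $M\coloneqq B(V,V)$. Let $Y$ be a simplicial complex which is a classifying space for $G$, and view $V$ as a local system on $Y$. Since $B$ is of finite type, $M$ is the dual of its Pontryagin dual or linear dual $M^\vee$. Hence $H^d(Y,M)$ is the dual of $H_d(Y,M^\vee)$, and $c(V)$ pairs non-trivially with some $d$-cycle. This cycle is supported on a finite subcomplex $X_0\subset Y$ of dimension $\leq d$, and $c(V|_{X_0})\neq0$.

Embed $X_0$ in $\R^{2d+1}$ by placing its vertices in general position. As a compact polyhedron, $X_0$ is a retract of an open neighborhood. After a dilation, this neighborhood contains the union $X$ of all cubes which meet $X_0$. Pulling back $V|_{X_0}$ along the retraction $X\to X_0$, we obtain a local system $V_X$ on $X$ which extends $V|_{X_0}$. In particular $c(V_X)\neq0$.

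By Proposition \ref{cubes}, there is a tuple $x$ of $r=4d+2$ commuting endomorphisms of square zero such that $c([x])\neq0$. We have $(r+2)(e+1)=m$. By Proposition \ref{automorphisms}, there is a representation $U$ of $\Z^m$, whose image is a finite $p$-group, such that $c(U)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

\subsection{General linear groups}

\begin{prop}\label{injective}
Let $k$ be a finite field of characteristic $p$, let $B$ be a bifunctor over $k$ of degree $\leq e$ with values in finite-dimensional $k$-vector spaces, let $d\geq0$, and set $m\coloneqq4(d+1)(e+1)$. For all sufficiently large $n$, there is a homomorphism $\rho\colon\Z^m\to\GL_n(k)$, whose image is a $p$-group, such that
\[\rho^*\colon H^d(\GL_n(k),B(k^n,k^n))\to H^d(\Z^m,B(k^n,k^n))\]
is injective.
\end{prop}

\begin{proof}
By Theorem \ref{betley-suslin}, the group $\HH^d(k,B)$ is finite, and each of its non-zero elements $c$ is non-zero on some representation. By Theorem \ref{detection}, there is a representation $V_c$ of $\Z^m$, whose image is a finite $p$-group, such that $c(V_c)\neq0$. For $n$ large, let $V\cong k^n$ be the direct sum of all the $V_c$ and of a trivial representation, and let $\rho$ be the corresponding homomorphism. By Lemma \ref{basic}(1), we have $\rho^*(c(k^n))=c(V)\neq0$ for all $c\neq0$. By Theorem \ref{betley-suslin} again, every class in the source of $\rho^*$ is of the form $c(k^n)$.
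\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(1)]
Let $n$ and $\rho$ be as in Proposition \ref{injective}, and extend $\rho$ continuously to $\Z_p^m$. Let $L/F$ and $\Gamma_L\to\Z_p^m$ be as in Lemma \ref{inertia}(1). If $\alpha$ is negligible over $F$, then its pullback along $\Gamma_L\to\Z_p^m\to\GL_n(k)$ is zero. Since the first map has a section, $\alpha$ vanishes on $\Z_p^m$, and hence on $\Z^m$. Therefore $\alpha=0$.
\end{proof}

\subsection{Symplectic and orthogonal groups}
Suppose that $p$ is odd. Let $Q$ be the functor $\Lambda^2$ in the symplectic case, and the functor $S^2$ in the orthogonal case. Write $k^{2n}=V^*\oplus V$, where $V=k^n$, and let $\omega\in Q(k^{2n})$ be the image of $\on{id}_V\in V^*\otimes V$. Then $G_n$ is the stabilizer of $\omega$, and it contains $\GL_n(k)$.

Let $\mathcal F$ be the category of functors from $\cP(k)$ to $k$-vector spaces, and let $k[Q]$ be the functor sending $U$ to the vector space with basis the set $Q(U)$. Evaluation of a natural transformation at $[\omega]$ extends to a morphism of $\delta$-functors
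\begin{equation}\label{dv}
\Ext^d_{\mathcal F}(k[Q],P)\to H^d(G_n,P(k^{2n})).
\end{equation}
Djament and Vespa \cite{DV} proved that (\ref{dv}) is an isomorphism when $P$ is as in Theorem \ref{mainthm}(2) and $n$ is sufficiently large. The comparison with $\GL_n(k)$ in the following proof is also taken from \cite[\S4]{DV}.

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
Define a polynomial bifunctor by $B(U,U')\coloneqq P(U^*\oplus U')$. Let $T^2(U)\coloneqq U\otimes U$, and consider the composite
\[\Ext^d_{\mathcal F}(k[Q],P)\to\Ext^d_{\mathcal F}(k[T^2],P)\xrightarrow{\sim}\HH^d(k,B)\to H^d(\GL_n(k),P(k^{2n})).\]
The first map is induced by the projection $T^2\to Q$. This projection has a section because $p$ is odd, and so the first map is injective. The second map is the isomorphism given by the adjunction between the direct sum functor and the diagonal functor. The third map is bijective for $n$ large, by Theorem \ref{betley-suslin}.

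The composite is a morphism of $\delta$-functors on $\mathcal F$ which in degree $0$ is evaluation at $[\omega]$. It is therefore equal to (\ref{dv}) followed by restriction to $\GL_n(k)$. We deduce that, for $n$ large, the restriction map
\[H^d(G_n,P(k^{2n}))\to H^d(\GL_n(k),B(k^n,k^n))\]
is injective. Restriction preserves negligible classes, and so the conclusion follows from part (1).
\end{proof}

\section{Applications}\label{sec-applications}

Throughout this section, $F$ is a field of characteristic different from $p$. Franjou, Lannes and Schwartz \cite{FLS} proved that $\HH^d(\F_p,\Hom)$ is zero for $d$ odd and has order $p$ for $d$ even. Let $o_j$ be a generator in degree $2j$. Up to a non-zero scalar, $o_1(V)$ is the obstruction to lifting $V$ modulo $p^2$. We call the $o_j$ the \emph{higher lifting obstructions}.

\begin{cor}
Let $j\geq1$, and let $K/F$ be finitely generated of transcendence degree $\geq16j+8$. There is a representation $V$ of $\Gamma_K$ over $\F_p$ such that $o_j(V)\neq0$ in $H^{2j}(K,\End(V))$.
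\end{cor}

\begin{proof}
By Theorem \ref{betley-suslin}, we have $o_j(\F_p^n)\neq0$ for $n$ large. Apply Theorem \ref{detection} with $d=2j$ and $e=1$.
\end{proof}

\begin{cor}
Let $R'$ be a finite ring of $p$-power order, let $J\subset R'$ be a two-sided ideal such that $J^2=0$, and set $R\coloneqq R'/J$. Let $K/F$ be finitely generated of transcendence degree $\geq24$. Every representation of $\Gamma_K$ over $R$ lifts to $R'$ if and only if $\GL_n(R')\to\GL_n(R)$ has a homomorphic section for every $n$.
\end{cor}

\begin{proof}
The bifunctor $B(U,V)\coloneqq\Hom_R(U,V\otimes_RJ)$ is of finite type and of degree $\leq1$. Choose a lift $s(f)$ to $R'$ of every matrix $f$ over $R$. Then $(f,g)\mapsto s(f)s(g)-s(fg)$ is a $2$-cocycle in the Hochschild complex of $\cP(R)$; see \cite{JP}. Let $o\in\HH^2(R,B)$ be its class. Restricting the cocycle along a representation $V$ shows that $o(V)=0$ if and only if $V$ lifts to $R'$. Condition (3) of Theorem \ref{detection} holds for $o$ if and only if it holds for the standard representations of the groups $\GL_n(R)$, that is, if and only if all the sections exist. We conclude by Theorem \ref{detection}, with $d=2$ and $e=1$.
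\end{proof}

A large part of \cite[\S6]{MS2} consists in proving, orbit by orbit, that certain corestrictions vanish in $H^2(\GL_5(\F_2),M_5(\F_2))$. In large dimension this vanishing is a general phenomenon.

\begin{cor}
Let $k$, $B$ and $d$ be as in Theorem \ref{mainthm}(1), and let $n$ be sufficiently large. For every subgroup $H\subset\GL_n(k)$, every complex representation $\chi$ of $H$, every $j\geq1$ and every $a\in H^{d-2j}(H,B(k^n,k^n))$, we have
\[\on{cor}^H_{\GL_n(k)}(a\cup c_j(\chi))=0,\]
where $c_j(\chi)\in H^{2j}(H,\Z)$ is the $j$-th Chern class.
\end{cor}

\begin{proof}
Let $\rho$ be as in Proposition \ref{injective}. By the double coset formula, the pullback of the class along $\rho$ is a sum of corestrictions from subgroups of finite index in $\Z^m$. Each class being corestricted is a multiple of a pullback of $c_j(\chi)$. The class $c_j(\chi)$ is torsion, while the integral cohomology of a finitely generated free abelian group is torsion-free. Thus every term is zero, and we conclude by the injectivity of $\rho^*$.
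\end{proof}

\begin{rmk}
Theorem \ref{mainthm}(1) needs both the assumption on $n$ and the assumption on the coefficients. For $p\geq5$, the class $o_1(\F_p^2)$ is non-zero and negligible; see \cite[Theorems 1.1 and 7.1]{MS2}. For any $n\geq2$, let $C\subset G\coloneqq\GL_n(k)$ be a subgroup of order $p$. By Shapiro's lemma, $H^2(G,\F_p[G/C])$ has order $p$, and it is generated by a class $\on{cor}^C_G(a\cup\chi)$ with $a\in\F_p[G/C]^C$ and $\chi\in H^2(C,\Z)$. This class is negligible over $\mathbb C$ by \cite[Theorem 2.2]{MS2}.
\end{rmk}

\end{document}
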